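\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Nonlinear Self-Similar Expansion of Quantized Vortices in Quasi-2D Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time form of the density ripples around a vortex in a freely expanding quasi-two-dimensional condensate. The density falls as $1/t$, exactly like the kinetic energy on the scale of the ripples, so interactions never drop out. For a uniform slab obeying the three-dimensional Gross-Pitaevskii equation, we prove that each axial velocity class approaches a nonlinear self-similar vortex with its own coupling constant. The initial state may contain any finite number of vortices and a perturbation of any size. The limiting profile depends on them only through the net charge $l$. Convergence holds at every coupling for $l=0$, and below a threshold of at least $1/(40l^2)$ for $l\neq0$. Self-similar vortices exist at every coupling, and their ripples obey an exact sum rule and carry a logarithmic phase shift. The ring radius grows as $\sqrt t$, but the limiting pattern differs from the ballistic one however weak the interaction is.
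\end{abstract}

\maketitle

\section{Introduction}

The circulation of a superfluid is carried by quantized vortices. In two dimensions their binding into pairs controls the superfluid transition~\cite{KT}. In a trapped Bose-Einstein condensate (BEC) the core of a vortex is usually too small to image, so the cloud is released first. Interpreting the image then requires a theory of how the core expands. This has been studied with variational and numerical methods~\cite{LPS,DM,Hosten}.

Seo, Choi, and Shin~\cite{SCS} observed that a core released from a quasi-2D trap develops concentric ripples. They reproduced the images with a non-interacting simulation, fitted the first ring radius to $r_p\propto\sqrt t$, and concluded that the expansion is ballistic. The ballistic pattern of a point vortex is known exactly from optics~\cite{Berry,Kotlyar}. For thermal ripples, Mazets~\cite{Mazets} found numerically that interactions shift the spectral peaks. He used a 2D equation with a decaying coupling, derived by assuming that axial and planar motions separate. Reference~\cite{SCS2} confirmed the shift experimentally. It also showed, in an adiabatic phonon model, that a relative shift set by $\mu/\hbar\omega_z$ remains at long times. The closest rigorous work concerns self-similar solutions of 1D Schr\"odinger equations with $1/t$ coefficients~\cite{BV,GV}, and small solutions that disperse in only one direction~\cite{HPTV}. To our knowledge, the long-time state of an interacting vortex released from a slab has not been determined.

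In this paper, we derive that state from the full 3D Gross-Pitaevskii equation, without separating variables or linearizing. We first construct the nonlinear counterpart of the ballistic vortex. We then prove that it attracts every initial state of the same net charge, in the coupling range stated in Sec.~IV. Finally, we obtain the column density, establish the $\sqrt t$ law with interactions included, and identify features that ballistic expansion cannot produce.

\section{Model}

We set $\hbar=m=1$ and write $x=(r,\phi)$ for the position in the plane. The symbols $\nabla$ and $\Delta$ refer to the plane. After release,
\begin{equation}\label{GP}
i\partial_t\Psi=-\tfrac12(\Delta+\partial_z^2)\Psi+g|\Psi|^2\Psi,\qquad
\Psi|_{t=0}=u_0(z)Q(x)+w_0(x,z),
\end{equation}
with $g>0$. We make three assumptions.
\begin{itemize}
\item The axial profile $u_0\neq0$ is a Schwartz function.
\item $Q$ is smooth, $|Q|=1$ outside a disk, and $\partial^\alpha(Q-e^{il\phi})=O(r^{-1-|\alpha|})$ as $r\to\infty$ for all $\alpha$.
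\item $w_0\in H^1(\mathbb R^3)$ and $zw_0\in L^2$, with no restriction on size.
\end{itemize}
This includes the core ansatz of Ref.~\cite{SCS} without its Thomas-Fermi envelope. It also includes any finite cluster of vortices and antivortices with net charge $l$. By reflection we may take $l\ge0$.

Let $u(z,t)$ be the vortex-free solution with initial value $u_0$. Equation~\eqref{GP} has a unique global solution $\Psi=uQ+\tilde w$ with $\tilde w$ continuous in $H^1$, by the usual argument for nonvanishing backgrounds~\cite{Caz,BS}. The equation for $\tilde w$ is $H^1$-subcritical with smooth bounded coefficients. With $\tilde\delta=|\Psi|^2-|uQ|^2$, the functional $\int[\frac12|\nabla\tilde w|^2+\frac12|\tilde w_z|^2+(1+g|uQ|^2)|\tilde w|^2+\frac g2\tilde\delta^2]$ obeys a linear differential inequality, which excludes blowup. The same holds for $\|z\tilde w\|_2^2$, because $z^2u$ is bounded. As usual, energy identities for $H^1$ solutions follow by approximation with smoother data.

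We pass to the axial velocity $v=z/t$ by writing
\[
\sqrt g\,\Psi=t^{-1/2}e^{iz^2/2t}\,\Phi(x,v,t),\qquad \sqrt g\,u=t^{-1/2}e^{iz^2/2t}B(v,t).
\]
Both $\Phi$ and $B$ satisfy
\begin{equation}\label{lens}
i\partial_t\Phi=-\frac12\Delta\Phi-\frac{1}{2t^2}\partial_v^2\Phi+\frac1t|\Phi|^2\Phi .
\end{equation}
On the scale $r\sim\sqrt t$, the planar kinetic term and the interaction are both of order $1/t$. It is the coupling between different velocities that decays faster.

For the background we use Theorem 1.10 of Deift and Zhou~\cite{DZ}, with their exponent $\kappa=1/5$. It gives, uniformly in $v$,
\begin{equation}\label{DZ}
B=\beta(v)e^{-i\gamma(v)\ln t}+O(t^{-1/5}),\qquad
\gamma(v)=|\beta(v)|^2=-\frac1{2\pi}\ln\big(1-|\mathcal R(v)|^2\big).
\end{equation}
Here $\mathcal R$ is the Zakharov-Shabat reflection coefficient of the potential $\sqrt g\,u_0$. It is a Schwartz function with $\sup|\mathcal R|<1$, so $\gamma$ is also Schwartz.

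The inverse transmission amplitude has modulus $(1-|\mathcal R|^2)^{-1/2}$. Its Born series is bounded termwise by that of $\cosh(\sqrt g\int|u_0|dz)$, with equality at $v=0$ if $u_0\ge0$. Hence
\begin{equation}\label{Gamma}
\Gamma\equiv\max_v\gamma(v)\le\frac1\pi\ln\cosh\Big(\sqrt g\int|u_0|\,dz\Big),
\end{equation}
with equality for $u_0\ge 0$. For a Gaussian slab with mean-field energy $\mu$, the argument of the cosh is $(2\sqrt2\,\pi\mu/\hbar\omega_z)^{1/2}$. Thus $\Gamma\simeq\sqrt2\,\mu/\hbar\omega_z$ deep in the quasi-2D regime.

\medskip\noindent\textbf{Lemma.} \emph{For every $k$ and $\epsilon>0$, $\|B(t)\|_{H^k}=O(t^\epsilon)$.}

\smallskip\noindent\emph{Proof.} Fix $k\geq2$ and $0<\eta<1$, and let $Y=\|\partial_v^kB\|_2$. By Eq.~\eqref{DZ}, $\beta$ is continuous and vanishes at infinity. Choose $\beta_\eta\in C_c^\infty$ within $\eta$ of $\beta$, and put $S=\beta_\eta e^{-i\gamma\ln t}$ and $\tilde B=B-S$. For large $t$ we have $\|\tilde B\|_\infty\le2\eta$. The first $k$ derivatives of $S$ are $O(\ln^kt)$ in $L^2\cap L^\infty$.

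Differentiate the equation for $B$ $k$ times. Terms with all derivatives on one factor contribute at most $\|B\|_\infty^2Y$ to $t\dot Y$. In the other terms, write each differentiated factor as $S+\tilde B$.

If all these factors are $\tilde B$, there are at least two of them. The Gagliardo-Nirenberg product inequality then bounds the term in $L^2$ by $C_k\eta\|\partial_v^k\tilde B\|_2$, with $C_k$ independent of $\eta$. If one factor is $S$, the others carry at most $k-1$ derivatives, and the bound is $C_\eta(\ln t)^{3k}(1+Y)^{1-1/k}$.

Young's inequality now gives $t\dot Y\le(\Gamma+C_k'\eta)Y+C_\eta(\ln t)^{3k^2}$. Taking $\eta$ small, we get $Y=O(t^{\Gamma+1})$, with an exponent independent of $k$. Interpolation with the conserved $L^2$ norm, for $k$ large, proves the claim. $\square$

\section{Self-Similar Vortex Core}

Equations~\eqref{lens} and \eqref{DZ} suggest $\Phi\simeq BV$, where at each fixed $v$
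\begin{equation}\label{slice}
i\partial_tV=-\tfrac12\Delta V+\frac{\gamma}{t}\,\mathcal N(V),\qquad \mathcal N(V)=(|V|^2-1)V .
\end{equation}
We look for solutions $U=e^{il\phi}f(\sigma)$ with $y=x/\sqrt t$ and $\sigma=|y|^2/2$. Writing $n=|f|^2$ and $h=2\sigma f'$, the equation becomes
\begin{equation}\label{ode}
h'=ih+\Big[\frac{l^2}{2\sigma}+2\gamma(n-1)\Big]f .
\end{equation}
A \emph{profile} is a solution that is regular at the origin and has $f(\infty)=1$. For $l=0$ we take $f\equiv1$. For $\gamma=0$ the profile is the ballistic vortex $U_0$, whose density is~\cite{Berry}
\begin{equation}\label{ball}
n_0=\frac{\pi\sigma}{4}\Big[J^2_{(l-1)/2}(\sigma/2)+J^2_{(l+1)/2}(\sigma/2)\Big].
\end{equation}

\medskip\noindent\textbf{Proposition 1.} \emph{A profile exists for every $l\ge1$ and $\gamma\ge0$. As $\sigma\to\infty$, every profile satisfies}
\begin{gather}
f-1=O(\sigma^{-1}),\qquad f'=O(\sigma^{-1}),\qquad f''-if'=O(\sigma^{-2}),\label{decay}\\
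n=1+\frac{A}{\sigma}\sin(\sigma-\gamma\ln\sigma+\theta)+O(\sigma^{-2}),\qquad
A^2=l^2-2\gamma\int_0^\infty(1-n)^2d\sigma,\label{tail}
\end{gather}
\emph{for some phase $\theta$. These estimates, and the suprema of $|f|$ and $|h|$, are uniform for $\gamma$ in bounded sets.}

\smallskip
The formula for $A$ is a Pohozaev identity. It is related to the quantization of the potential energy of static vortices~\cite{BMR}.

\smallskip\noindent\emph{Proof.} Volterra iteration gives, for each $c\ge0$, a unique local solution $f=c\sigma^{l/2}[1+O(\sigma)]$ that depends continuously on $c$. Up to a constant phase these are all the regular solutions.

Let $N=\int_0^\sigma n\,d\sigma'$. Multiplying Eq.~\eqref{ode} by $f^*$ or $h^*$ gives
\begin{gather}
f^*h=\sigma n'+i(\sigma n-N),\label{id1}\\
|h|^2=l^2n+2\gamma\sigma(1-n)^2-2\gamma\int_0^\sigma(1-n)^2d\sigma',\label{id2}\\
(\sigma n')'=\frac{|h|^2+l^2n}{2\sigma}-\im(f^*h)+2\gamma n(n-1).\label{id3}
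\end{gather}
Since $|h|^2/2\sigma-\im(f^*h)\ge-\sigma n/2$, at any local maximum of $n$ with $n\ge1$ we have
\begin{equation}\label{max}
0\le4\gamma\sigma(n-1)\le\sigma^2-l^2 .
\end{equation}

\emph{Large $\sigma$.} On an interval $[\sigma_1,\sigma_2]\subset[1,\infty)$ where $n\le4$, Eq.~\eqref{id2} gives $|f^*h|\le C_0\sqrt\sigma$. By Eq.~\eqref{id1},
\begin{equation}\label{mean}
n-N/\sigma=\im(f^*h)/\sigma,\qquad (N/\sigma)'=\im(f^*h)/\sigma^2 .
\end{equation}
Therefore $n$ varies by at most $4C_0\sigma_1^{-1/2}$ on this interval. Choose $\sigma_*\geq1$ so that $4C_0\sigma_*^{-1/2}\le1/2$.

If $n<3$ at one point of $[\sigma_*,\infty)$, then $n$ cannot reach $4$ anywhere on that half-line. The solution is then global, and $n$ has a limit $n_\infty$ with $|n-n_\infty|\le4C_0\sigma^{-1/2}$. Consequently the set of $c$ for which the solution reaches $\sigma_*$ with $n(\sigma_*)<3$ is open, and $n_\infty(c)$ is continuous on it.

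\emph{Bounded $\sigma$.} Suppose $n_\infty\le1$, so that $n\le3/2$ on $[\sigma_*,\infty)$. If the maximum of $n$ exceeds $3/2$, Eq.~\eqref{max} places it at some $\sigma_0\in[1,\sigma_*]$ and gives $\gamma(n-1)\le\sigma_*/4$ everywhere. Equations~\eqref{id1} and \eqref{id2} then give $|\sigma n'|\le C(n+1)$ on $[\sigma_0,\sigma_*]$. Gronwall's inequality bounds $n(\sigma_0)$ uniformly.

\emph{Shooting.} We have $n_\infty(0)=0$. Let $[0,c_*)$ be the largest interval on which $n_\infty$ exists and is below $1$. There $n$ is uniformly bounded. Equation~\eqref{ode} is then a linear equation with a bounded potential $\gamma(n-1)$, so $|f|\ge c\sigma^{l/2}/2$ at a fixed small $\sigma$. Hence $c_*<\infty$.

By continuous dependence and Eq.~\eqref{id2}, the solution at $c_*$ reaches $\sigma_*$ with $n(\sigma_*)\le3/2$. Openness and maximality force $n_\infty(c_*)=1$.

\emph{Asymptotics.} For any regular solution with $n_\infty=1$ we have $n-1=O(\sigma^{-1/2})$. Then $h$ is bounded by Eq.~\eqref{id2}, and $n-1=O(\sigma^{-1})$ by Eq.~\eqref{mean}. Equation~\eqref{ode} now gives $f''-if'=O(\sigma^{-2})$. Integrating, $f$ converges at the rate $\sigma^{-1}$. A constant phase rotation makes the limit $1$. This proves existence and Eq.~\eqref{decay}.

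Next, $h=-ih'+O(\sigma^{-1})$, so integration by parts gives $\int_\sigma^\infty h\,s^{-2}ds=O(\sigma^{-2})$. Equation~\eqref{mean} then yields $n-1=\im h/\sigma+O(\sigma^{-2})$, and hence
\[
h'=i\Big(1-\frac\gamma\sigma\Big)h+\frac{l^2}{2\sigma}+\frac{i\gamma}{\sigma}h^*+O(\sigma^{-2}).
\]
Put $\vartheta=\sigma-\gamma\ln\sigma$ and $a=he^{-i\vartheta}$. Then
\[
a'=\frac{l^2}{2\sigma}e^{-i\vartheta}+\frac{i\gamma}\sigma a^*e^{-2i\vartheta}+O(\sigma^{-2}).
\]
Since $a'=O(\sigma^{-1})$, another integration by parts gives $a=Ae^{i\theta}+O(\sigma^{-1})$. The value of $A$ follows from Eq.~\eqref{id2} as $\sigma\to\infty$. $\square$

\medskip
For the dynamics we need the family of profiles that starts at $U_0$. Given such a family on $0\le\gamma\le\Gamma$, let $p=\sup|f|$ and $H=\sup|h|$, with suprema over both $\sigma$ and $\gamma$. The relevant condition is
\begin{equation}\label{crit}
2\Gamma p\Big[H+\sqrt{H^2+2pH+2}\Big]<1 .
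\end{equation}
Let $L^2_l$ be the square-integrable functions of $y$ with angular dependence $e^{il\phi}$, and set
\[
T=\tfrac12\Delta_y-\tfrac i2(y\cdot\nabla_y+1)=e^{i|y|^2/4}\big(\tfrac12\Delta_y+\tfrac18|y|^2\big)e^{-i|y|^2/4}.
\]
This inverted oscillator is self-adjoint on $\mathcal D=\{W\in L_l^2:TW\in L^2\}$~\cite{RS}. We give $\mathcal D$ the graph norm. For $l\geq1$, we define $\gamma_l$ as the supremum of those $\Gamma$ for which a family of profiles $U_\gamma$, continuous in $U_0+\mathcal D$, starts at $U_0$ and satisfies Eq.~\eqref{crit}. We set $\gamma_0=\infty$.

\medskip\noindent\textbf{Proposition 2.} \emph{For $l\geq1$ we have $\gamma_l\ge1/(40l^2)$. The family $U_\gamma$ is unique and smooth in $\gamma$ on $[0,\gamma_l)$. For $k\ge1$ and $R\ge1$, locally uniformly in $\gamma$,}
\begin{equation}\label{der}
\|\partial_\gamma^kU\|_{2}+\|\partial_\gamma^kU\|_{\infty}\le C_k,\qquad
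\|\nabla_y\partial_\gamma^kU\|_{L^2(|y|<R)}\le C_kR .
\end{equation}

\noindent\emph{Proof.} For $W\in\mathcal D$, pair $TW$ with $\zeta^2W$, where $\zeta$ is a cutoff at radius $R$. This gives $\|\nabla_yW\|_{L^2(|y|<R)}\le CR\|W\|_{\mathcal D}$. Since $|W|$ is radial, for $|y|\sim R\geq1$ we have
\[
|W|^2\le CR^{-1}\|W\|_2\big(\|\nabla_yW\|_{L^2(|y|<2R)}+\|W\|_2\big)\le C\|W\|^2_{\mathcal D}.
\]
Elliptic regularity gives the same bound near the origin. Thus $\mathcal D\subset L^\infty$, and Eq.~\eqref{der} will follow from smoothness in $\mathcal D$.

\emph{Continuation.} With $W=U-U_0$, the profile equation reads $(T+\frac i2)W=\gamma\mathcal N(U)$. Both sides are smooth maps from $\mathcal D\times\mathbb R$ to $L^2_l$. A solution in $U_0+\mathcal D$ is regular and has $n-1\in L^2$. The large-$\sigma$ and asymptotic steps above then show that it is a profile.

The linearization is
\[
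W\mapsto\big[T-\gamma(2n-1)+\tfrac i2\big]W-\gamma U^2W^* .
\]
The operator in brackets has an inverse of norm at most $2$ on $L^2_l$, and the last term has norm at most $\gamma p^2$. The linearization is therefore invertible whenever $2\gamma p^2<1$.

Equations~\eqref{tail} and \eqref{id2} give $H^2\ge l^2(p^2-1)$, so Eq.~\eqref{crit} implies $2\Gamma p^2<1$. The implicit function theorem now gives smoothness and uniqueness. Moreover, while $2\gamma p^2$ stays away from $1$, $\partial_\gamma U$ is bounded in $\mathcal D$ and the family can be continued. It remains to verify Eq.~\eqref{crit}, with a uniform margin, for $\Gamma\le1/(40l^2)$.

\emph{Explicit bounds.} Let $X=\sup\sigma(1-n)^2$ and $b=\gamma X/l^2$. Equation~\eqref{id2} gives $|h|^2\le l^2(n+2b)$, so $|f^*h|\le l(n+b)$. Put $\tilde n=(n+b)/(1+b)$ and $\tilde N=\int_0^\sigma\tilde n\,d\sigma'$. By Eq.~\eqref{id1},
\[
|\sigma\tilde n'|\le l\tilde n,\qquad|\sigma\tilde n-\tilde N|\le l\tilde n .
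\]

The second inequality shows that $\tilde N/(\sigma+l)$ increases, and that $\tilde N/(\sigma-l)$ decreases for $\sigma>l$. Both tend to $1$. Hence $|\tilde N-\sigma|\le l$, and $|\tilde n-1|\le2l/(\sigma-l)$ for $\sigma>l$.

The first inequality shows that $\tilde n/\sigma^l$ decreases. Hence $\tilde N\ge\sigma\tilde n/(l+1)$, and $\tilde n-1\le l(\sigma+l+1)/\sigma$. By Eq.~\eqref{max}, $n\le\max\{1,n(l)\}$ on $(0,l]$, so $\tilde n-1\le2l+1$ everywhere.

On $(0,l]$, $[l,2l]$, and $[2l,\infty)$, these estimates bound $\sigma(1-\tilde n)^2$ by $l(2l+1)^2$, $9l^3$, and $8l$, respectively. Therefore $X\le9l^3(1+b)^2$, and
\[
b\le9\gamma l(1+b)^2\le\tfrac9{40}(1+b)^2 .
\]
This excludes $b=3/5$. The number $b$ vanishes at $\gamma=0$. It is continuous along the family, by continuity in $L^\infty$ and the uniform tail estimate. So $b<3/5$.

It follows that $p^2\le1+\frac85(2l+1)\le5.8\,l$ and $H^2\le l^2(p^2+\frac65)\le7l^3$. The left side of Eq.~\eqref{crit} is then at most $36l^2\Gamma\le0.9$. $\square$

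\section{Evolution of the Vortex Core}

We can now state the main result. The region occupied by the core and the first rings contains a number of atoms proportional to $t$, so an error $o(t)$ is a vanishing fraction of it.

\medskip\noindent\textbf{Theorem.} \emph{If $\Gamma<\gamma_l$, then for every initial state in Eq.~\eqref{GP},}
\begin{equation}\label{main}
\lim_{t\to\infty}\frac1t\int_{|x|<t}\!d^2x\int dz\,\Big|\Psi(x,z,t)-u(z,t)\,U_{\gamma(z/t)}\big(x/\sqrt t\,\big)\Big|^2=0 .
\end{equation}

The proof compares $\Phi$ with an approximate solution through a relative energy. The ripples of $U$ have a logarithmically divergent kinetic energy, so we first remove those that travel faster than a fixed speed.

Let $\chi=\chi(r/t)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $r\le t$ and to $0$ for $r\ge2t$. With $\gamma=\gamma(v)$, define
\[
Z=U_\gamma-Q,\qquad V=Q+\chi Z,\qquad \Phi_a=BV,\qquad w=\Phi-\Phi_a .
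\]
Then $w(t)\in H^1(\mathbb R^3)$. Throughout, $t$ is large and $\epsilon>0$ is small. Norms refer to $(x,v)$ unless marked otherwise.

\medskip\noindent\emph{Step 1: the residual.} Let
\[
F=\Big(i\partial_t+\frac12\Delta+\frac1{2t^2}\partial_v^2-\frac1t|\Phi_a|^2\Big)\Phi_a .
\]
We claim that
\begin{equation}\label{res}
\mathcal E(t)\equiv t^{-1/2}\|F\|_2+\|\nabla F\|_2+t^{-1}\|\partial_vF\|_2+\|F\|_\infty=O(t^{-9/8}).
\end{equation}
The equations for $B$ and $U$ give $F=BF_1+F_2+F_3$, with
\begin{align*}
F_1&=\tfrac12(1-\chi)\Delta Q+\frac{\chi'}t\Big(\partial_r-\frac{ir}t\Big)Z+\tfrac12Z\Delta\chi+\frac\gamma t\big[\chi\mathcal N(U)-\mathcal N(V)\big],\\
F_2&=t^{-1}(\gamma-|B|^2)B\,\mathcal N(V),\qquad
F_3=t^{-2}\big(B_vV_v+\tfrac12BV_{vv}\big).
\end{align*}

The term $F_1$ vanishes for $r\le t$. Its first part is $O(r^{-2})$, with gradient $O(r^{-3})$. The other parts are supported in $t\le r\le2t$. There $\sigma\sim t$, and Eq.~\eqref{decay} shows that $Z$ and $\nabla Z$ are $O(t^{-1})$.

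The fast oscillation cancels in the second part, because
\[
\Big(\partial_r-\frac{ir}t\Big)(f-1)=\frac rt\,\big[f'-i(f-1)\big].
\]
By Eq.~\eqref{decay}, this is $O(t^{-1})$ with gradient $O(t^{-2})$. The contribution of $e^{il\phi}-Q$ obeys the same bounds. In the last part, $\mathcal N(Q)=0$ and the terms linear in $Z$ cancel, so the bracket and its gradient are $O(t^{-2})$.

Altogether $F_1=O(r^{-2})$ and $\nabla F_1=O(r^{-3})$ on $r\ge t$. Thus $\|F_1\|_{L^2_x}=O(t^{-1})$, while $\|\nabla F_1\|_{L^2_x}$ and $\|F_1\|_\infty$ are $O(t^{-2})$.

In the variable $x$, Eq.~\eqref{der} with $R=2\sqrt t$ reads
\begin{equation}\label{derx}
\|\partial_\gamma^kU\|_{L^2_x}+\|\nabla\partial_\gamma^kU\|_{L^2(r<2t)}\le C\sqrt t .
\end{equation}
This gives $\|\partial_\gamma F_1\|_{L^2_x}=O(t^{-1/2})$. With the Lemma, $BF_1$ contributes $O(t^{-3/2})$ to $\mathcal E$.

For $F_2$, both $\mathcal N(V)$ and $\partial_\gamma\mathcal N(V)$ are $O(\sqrt t)$ in $L^2_x$ and are supported in $r\le2t$. There $|\nabla V|\le C\min(t^{-1/2},r^{-1})$, so $\|\nabla\mathcal N(V)\|_{L^2_x}=O(\sqrt{\ln t})$. The factor $(\gamma-|B|^2)B$ is $O(t^{-1/5})$ in $L^2_v\cap L^\infty_v$, and its $v$ derivative is $O(t^\epsilon)$ in $L^2_v$. So $F_2$ contributes $O(t^{-6/5}\sqrt{\ln t})$.

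Finally, Eqs.~\eqref{der} and \eqref{derx} and the Lemma show that $F_3$ contributes $O(t^{-3/2+\epsilon})$. This proves Eq.~\eqref{res}.

\medskip\noindent\emph{Step 2: a Lyapunov functional.} Put $\delta=|\Phi|^2-|\Phi_a|^2=2\re(\Phi_a^*w)+|w|^2$. Then
\[
iw_t=G-F,\qquad G=-\frac12\Delta w-\frac{w_{vv}}{2t^2}+\frac{|\Phi_a|^2w+\delta\,\Phi}{t}.
\]
For a constant $K>0$ to be chosen, define
\[
L=\int\Big[\frac{|\nabla w|^2}2+\frac{|w_v|^2}{2t^2}+\frac{|\Phi_a|^2|w|^2+\delta^2/2}{t}+\frac{K-\gamma}{t}|w|^2\Big]d^2x\,dv .
\]
The first three terms form the Hamiltonian whose derivative with respect to $w^*$ is $G$. They change only through $F$ and through their explicit time dependence. For the last term we use
\begin{equation}\label{cont}
\partial_t|w|^2=-\nabla\cdot\im(w^*\nabla w)-t^{-2}\partial_v\im(w^*w_v)+\frac{2\delta}t\im(w^*\Phi_a)-2\im(w^*F).
\end{equation}
The result is the exact identity
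\begin{align}
\dot L={}&\frac1{t^2}\int\Big[c\,|w|^2-\frac{\delta^2}2+2\delta\,\re(w^*q)\Big]
-\frac1{t^3}\int\Big[|w_v|^2+\gamma'\,\im(w^*w_v)\Big]\nonumber\\
&+2\re\!\int iG^*F-\frac2t\int(K-\gamma)\im(w^*F),\label{Ldot}
\end{align}
where
\[
c=-K+\gamma-|\Phi_a|^2+t\partial_t|\Phi_a|^2,\qquad q=t\partial_t\Phi_a-i(K-\gamma)\Phi_a .
\]
No expansion in $w$ has been made. All nonlinear terms are contained in $\delta$.

By Eq.~\eqref{DZ} and the Lemma, $|B|^2=\gamma+o(1)$ and $tB_t=-i\gamma B+o(1)$ uniformly in $v$. Therefore
\[
c=-K+\gamma\big[1-|V|^2+2\re(V^*tV_t)\big]+o(1),\qquad q=B(tV_t-iKV)+o(1).
\]
Here $tV_t=-\frac12\chi he^{il\phi}+O(t^{-1})$ and $|V|\le p+O(t^{-1})$.

For $l\ge1$ we obtain
\[
\sup c+2\sup|q|^2\le-K+\Gamma\big[1+pH+2(H/2+Kp)^2\big]+o(1).
\]
Choose $K=\sqrt{H^2+2pH+2}/(2p)$. The term proportional to $\Gamma$ then equals $K$ times the left side of Eq.~\eqref{crit}. So the right side is negative for large $t$, and also $K>\Gamma$.

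For $l=0$ we have $V=1+O(t^{-1})$ and $tV_t=O(t^{-1})$. The bound becomes $-K+2\Gamma K^2+o(1)$, and we choose $K=1/(4\Gamma)$. In this case $K-\gamma+|\Phi_a|^2=K+o(1)$.

In both cases there are $t_0$ and $c_1>0$, independent of $w$, such that for $t\ge t_0$
\begin{gather*}
c\,|w|^2-\tfrac12\delta^2+2\delta\,\re(w^*q)\le-c_1(|w|^2+\delta^2),\\
L\ge c_1\big(\|\nabla w\|_2^2+t^{-2}\|w_v\|_2^2+M+P\big),
\end{gather*}
where $M=\|w\|_2^2/t$ and $P=\|\delta\|_2^2/t$.

\medskip\noindent\emph{Step 3: convergence.} The $\gamma'$ term in Eq.~\eqref{Ldot} is at most $Ct^{-3}\|w\|_2\|w_v\|_2\le Ct^{-3/2}L$. In the terms containing $F$, we integrate the kinetic part of $G$ by parts and write $\Phi=\Phi_a+w$. They are bounded by
\[
C\Big[\|\nabla w\|_2\|\nabla F\|_2+t^{-2}\|w_v\|_2\|F_v\|_2+(\sqrt M+\sqrt P)\,t^{-1/2}\|F\|_2+\sqrt{MP}\,\|F\|_\infty\Big],
\]
which is at most $C\mathcal E(t)(1+L)$. Hence
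\[
\dot L\le-c_1\frac{M+P}{t}+Ct^{-9/8}(1+L).
\]
By Gronwall's inequality, $L$ is bounded and $\int_{t_0}^\infty(M+P)\,dt/t<\infty$.

Equation~\eqref{cont} gives $|\dot M|\le C(M+P)/t+C\mathcal E\sqrt M$, which is integrable. So $M$ has a limit. The limit is zero because $\int M\,dt/t$ converges. Since $V=U_\gamma$ for $r\le t$, this proves Eq.~\eqref{main}. $\square$

\section{Interaction Effect on the Ripples}

An absorption image records the column density. Let $\nu_t(\sigma)$ be its azimuthal average at $r=\sqrt{2\sigma t}$, divided by the background value $\int|u_0|^2dz$. Under the hypothesis of the Theorem,
\begin{equation}\label{col}
\nu_t(\sigma)\longrightarrow\nu(\sigma)=\frac{\int\gamma(v)\,n_{\gamma(v)}(\sigma)\,dv}{\int\gamma(v)\,dv}
\end{equation}
uniformly on compact subsets of $\sigma>0$.

To prove this, let $\Omega(\rho)^2=\int|w|^2d\phi\,dv$ at $r=\rho\sqrt t$. Then $\int\Omega^2\rho\,d\rho=M\to0$, while $\int\Omega'^2\rho\,d\rho\le\|\nabla w\|_2^2$ is bounded. The 1D Sobolev inequality gives $\Omega\to0$ locally uniformly. Also $|B|^2\to\gamma$ in $L^1$, because the convergence is uniform and $\int v^2|B|^2dv$ is bounded by conservation of the 1D energy. Equation~\eqref{col} follows. We draw three consequences.

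\emph{Ring radius.} Let $l\geq1$. By uniform convergence, every strict local maximum $\sigma_p$ of $\nu$ produces a ring at
\[
r_p=\big[\sqrt{2\sigma_p}+o(1)\big]\sqrt{\hbar t/m}.
\]
The prefactor depends on $l$ and on the axial profile. It does not depend on the core size, the positions of the vortices, or $w_0$.

The ballistic maxima are nondegenerate. Indeed, at such a point Eqs.~\eqref{id1}--\eqref{id3} give $\im(f^*h)=ln_0$, $\sigma=l+N/n_0>l$, and $\sigma n_0''=ln_0(l/\sigma-1)<0$. By Proposition 2 and Eq.~\eqref{ode}, $\nu-n_0=O(\Gamma)$ locally in $C^2$. For small $\Gamma$, each ballistic maximum therefore persists, with a shift $O(\Gamma)$.

At $\Gamma=0$, $\sigma_p/2$ for the first ring is the first positive root of $J_{(l-1)/2}=J_{(l+1)/2}$. Tabulated values give $\sqrt{2\sigma_p}\approx2.40$, $2.86$, and $3.24$ for $l=1,2,3$. For $^{23}$Na these correspond to $3.98$, $4.75$, and $5.39~\mu\mathrm{m/ms}^{1/2}$, close to the fits $3.9$, $4.7$, and $5.4$ of Ref.~\cite{SCS}.

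\emph{Ripple contrast.} For $l\geq1$, Eq.~\eqref{tail} gives
\begin{equation}\label{deph}
\sigma[\nu(\sigma)-1]=\im\frac{e^{i\sigma}\int\gamma A_\gamma e^{i\theta_\gamma}e^{-i\gamma\ln\sigma}\,dv}{\int\gamma\,dv}+O(\sigma^{-1}).
\end{equation}
In ballistic expansion the left side oscillates with amplitude $l$. The sum rule gives $A_\gamma<l$ for every $\gamma>0$, so the amplitude is strictly smaller with interactions. In particular, $\nu\neq n_0$ however small $g$ is.

The logarithmic phase also makes the velocity classes dephase. Suppose $u_0$ decays exponentially, as it does in a harmonic trap. Then the transmission amplitude is analytic near the real axis, and $\gamma(v)$ is real analytic and nonconstant. We may use $\gamma$ as the integration variable on each interval of monotonicity. The Riemann-Lebesgue lemma then gives
\[
\lim_{\sigma\to\infty}\sigma[\nu(\sigma)-1]=0 .
\]
The outer rings thus fade faster than $1/r^2$. This effect is absent from ballistic expansion, and it cannot arise from phase shifts in a 2D model with a single coupling constant.

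\emph{Vortex pairs.} For $l=0$ the Theorem holds at every coupling and $\nu\equiv1$. The density pattern of a vortex-antivortex pair of any size, or of any neutral cluster, vanishes in $L^1_{\rm loc}$ on the scale $\sqrt t$. More generally, within the range of the Theorem, a late-time ring measures the net charge of a cluster. It cannot distinguish a multiply charged vortex from separate vortices with the same total charge.

\section{Conclusion and Outlook}

We have derived the long-time state of a vortex released from a uniform slab, starting from the 3D Gross-Pitaevskii equation. The $\sqrt t$ growth found in Ref.~\cite{SCS} survives interactions, but the limiting pattern is the nonlinear mixture in Eq.~\eqref{col}. The ballistic description is its leading term as $\mu/\hbar\omega_z\to0$. It does not become exact as $t\to\infty$.

For $l\ne0$ we have proved convergence only at weak coupling. The bound $1/(40l^2)$ is conservative. Inserting the ballistic values $p=H\approx1.16$ into Eq.~\eqref{crit} suggests $\gamma_1\approx0.12$, although this is an estimate and not a bound. A Gaussian slab with the parameters of Ref.~\cite{SCS} has $\Gamma\approx0.6$. At that coupling Proposition 1 and the result for neutral clusters apply, but convergence for $l\neq0$ remains open. We have also not obtained a convergence rate, and we have neglected the finite radius of the cloud, the thermal component, and defocusing.

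A natural next question is whether the singly charged profile attracts all initial states of unit charge at every coupling. For higher charges, it would be interesting to know whether the splitting instability ends this behavior at a finite coupling.

\end{document}
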